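\documentclass[journal,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{corollary}[theorem]{\indent Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\indent Remark}
\theoremstyle{definition}
\newtheorem{example}{\indent Example}

\newcommand{\blda}{{\bm{a}}}
\newcommand{\bldb}{{\bm{b}}}
\newcommand{\bldc}{{\bm{c}}}
\newcommand{\blde}{{\bm{e}}}
\newcommand{\bldf}{{\bm{f}}}
\newcommand{\bldu}{{\bm{u}}}
\newcommand{\bldx}{{\bm{x}}}
\newcommand{\bldy}{{\bm{y}}}
\newcommand{\bldz}{{\bm{z}}}
\newcommand{\bldzero}{{\bm{0}}}
\newcommand{\bldalpha}{{\bm{\alpha}}}
\newcommand{\bldbeta}{{\bm{\beta}}}
\newcommand{\code}{{\mathcal{C}}}
\newcommand{\Ball}{{\mathcal{B}}}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\Set}{{\mathcal{S}}}
\newcommand{\GF}{{\mathrm{GF}}}
\newcommand{\rank}{{\mathrm{rank}}}
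\newcommand{\Support}{{\mathsf{Supp}}}
\newcommand{\Prob}{{\mathsf{Prob}}}
\newcommand{\weight}{{\mathsf{w}}}
\newcommand{\agree}{{\mathsf{agr}}}
\newcommand{\entropy}{{\mathsf{H}}}
\newcommand{\Integers}{{\mathbb{Z}}}

\begin{document}
\title{Higher-Order MDS Codes in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every fixed list size~$L$ and every fixed characteristic,
a deterministic polynomial-time construction is given of $L$-MDS
generalized Reed--Solomon (GRS) codes of any length~$n$ and any
dimension~$k$. The field size is at most $2^{O(n^7)}$ and at most
$n^{O(\rho^{15})}$, where $\rho = \min\{k,n-k\}$.
At constant rate, earlier deterministic constructions needed
symbols of quasi-polynomially many bits for $L = 2$ and of exponentially
many bits for $L \ge 3$.
It is also shown that a code of constant rate which is $\ell$-MDS for all
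$\ell \le L$ requires a field of size $2^{\Omega(n\sqrt{L})}$
(for $2 \le L \le n$), improving on the known bound of $2^{\Omega(n)}$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, $F = \GF(q)$ is a finite field of characteristic~$p$ and
$\weight(\cdot)$ is the Hamming weight. We write $[a:b]$ for the set of
integers from~$a$ to~$b$ and abbreviate $[1:b]$ to $[b]$.
Following Roth~\cite{Roth}, a linear $[n,k]$ code over a (not necessarily
finite) field is called \emph{$L$-MDS} if any $L+1$ distinct vectors
$\blde_0, \blde_1, \ldots, \blde_L$ in one coset of the code satisfy
\begin{equation}
\label{eq:LMDS}
\sum_{m \in [0:L]} \weight(\blde_m) > L(n-k) .
\end{equation}
For $L = 1$ these are the MDS codes. An $L$-MDS code is list decodable
with list size~$L$, even in the average-radius sense, up to the radius
$L(n-k)/(L+1)$. For a wide range of parameters, no larger radius is
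allowed by the Singleton-type bounds of~\cite{GST}, \cite{Roth},
and~\cite{ST}. We call a code \emph{$[L]$-MDS} if it is $\ell$-MDS for
every $\ell \in [L]$. By~\cite{BGM2}, this happens precisely when the dual
code is MDS$(L{+}1)$ in the sense of~\cite{BGM1}.

For a vector $\bldalpha = (\alpha_j)_{j \in [n]}$ of distinct field
elements (the code locators), let $\code_k(\bldalpha)$ be the $[n,k]$
generalized Reed--Solomon (GRS) code with the parity-check matrix
$(\alpha_j^i)_{i \in [0:n-k-1], j \in [n]}$.
Brakensiek, Gopi, and Makam derived the next result from the GM-MDS
theorem of Lovett~\cite{Lovett} and of Yildiz and Hassibi~\cite{YH}.

\begin{theorem}[Generic GRS codes~\cite{BGM2}]
\label{thm:BGM}
Let $\bldx = (x_j)_{j \in [n]}$ be a vector of indeterminates.
For every prime~$p$ and every $k \in [n]$, the code $\code_k(\bldx)$ over
$\GF(p)(\bldx)$ is $L$-MDS for all $L \in \Integers^+$.
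\end{theorem}

Let $\rho = \min\{k,n-k\}$. It is known that $[L]$-MDS codes exist over
fields of size $n^{O(L\rho)}$, and also over fields of size
$2^{O(Ln)}$~\cite{BGM1}, \cite{BGM2}; the proofs are probabilistic.
That large fields cannot be avoided was shown by Brakensiek, Dhar, and Gopi.

\begin{theorem}[\cite{BDG}]
\label{thm:BDG}
If a linear $[n,k]$ code over~$F$ is $[2]$-MDS, then
$q \ge \binom{n-2}{k-1} - 1$.
\end{theorem}

Deterministic constructions have required far larger fields.
Shangguan and Tamo~\cite{ST} handled list sizes~$2$ and~$3$, with
$\log q$ exponential in~$n$. Roth~\cite{Roth} constructed $2$-MDS GRS codes
with $q = n^{\rho^{O(\rho)}}$, and this was extended in~\cite{BDG} to
any~$L$, with $q = n^{(L\rho)^{O(L\rho)}}$. At constant rate, all these
fields have doubly exponential size, so that writing down one code locator
takes exponential time. Recently, Chatterjee \emph{et al.}~\cite{CGG} used
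the isolating weights of Gurjar and Thierauf~\cite{GT} to construct $2$-MDS
GRS codes for which both $\log q$ and the construction time are
quasi-polynomial in~$n$.

Smaller fields are available in two other settings. One is that of
$L = 2$ and $\rho \le 5$: for instance, $q = O(n^3)$ suffices when
$\rho = 3$~\cite{BDG}, \cite{PR}. In the other, the radius may fall
short of the bound by a fixed fraction of~$n$. Random GRS codes over fields
of linear size then suffice~\cite{AGL}, and Alrabiah, Goyal, and
Guruswami~\cite{AGG} have given deterministic constructions, over fields of
polynomial size, at any fixed gap from capacity. By
Theorem~\ref{thm:BDG}, codes of constant rate over such fields cannot be
$[2]$-MDS.

\subsection{Summary of the construction}
\label{sec:intro-construction}

Our main result, which is proved in
Sections~\ref{sec:generic}--\ref{sec:GRS}, is a polynomial-time
construction for every fixed list size and for all rates.

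\begin{theorem}
\label{thm:main}
Fix a prime~$p$, an integer $L \in \Integers^+$, and a real
$\varepsilon > 0$. There is a deterministic algorithm which, given~$n$ and
$\rho \in [2:n-2]$, runs in time polynomial in~$n$ and outputs a field
$F = \GF(q)$ of characteristic~$p$, with
\begin{equation}
\label{eq:main}
\log q =
O \left( \min \left\{ \rho^4 n^{2+\varepsilon} , \; \rho^{15} \log n
\right\} \right) ,
\end{equation}
and a vector $\bldalpha \in F^n$ such that both $\code_\rho(\bldalpha)$ and
$\code_{n-\rho}(\bldalpha)$ are $[L]$-MDS.
\end{theorem}

In the dimensions that are left out, every linear MDS code is
$[L]$-MDS~\cite{Roth}. The hidden constant in~(\ref{eq:main}) and the
exponent of the running time depend on the fixed parameters, but the
exponents in~(\ref{eq:main}) do not depend on~$L$.
Table~\ref{tab:comparison} compares the theorem with earlier results.

\begin{table}[hbt]
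\caption{Deterministic constructions, for fixed~$L$.}
\label{tab:comparison}
\normalsize
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline\hline
Source & List size & $\log q$ \\
\hline
\cite{ST}   & $L = 2, 3$ & $(O(k))^n$ \\
\cite{Roth} & $L = 2$    & $\rho^{O(\rho)} \log n$ \\
\cite{BDG}  & any $L$    & $\rho^{O(\rho)} \log n$ \\
\cite{CGG}  & $L = 2$    & quasi-polynomial in $n$ \\
Theorem~\ref{thm:main} & any $L$ &
$O(\min\{\rho^4 n^{2+\varepsilon}, \, \rho^{15} \log n\})$ \\
\hline\hline
\end{tabular}
\end{table}

The dual of $\code_k(\bldalpha)$ is $\code_{n-k}(\bldalpha)$, up to scaling
of coordinates. Also, the tensor product of a code with the $[m,m{-}1]$
parity code is maximally recoverable if and only if that code is
MDS$(m)$~\cite{BGM1}. We thus get the following corollary.

\begin{corollary}
\label{cor:tensor}
For every fixed $m \ge 2$, one can construct in deterministic polynomial
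time MDS$(m)$ GRS codes of any length~$n$ and any dimension, and maximally
recoverable $m \times n$ tensor codes with one parity check per column and
any number of parity checks per row.
\end{corollary}

The proof of Theorem~\ref{thm:main} goes as follows. The code locators
must avoid the zeros of exponentially many determinants $\Delta(\bldx)$.
We give the variable $x_j$ the weight~$j$ and keep only the heaviest terms
of $\Delta(\bldx)$. Unlike the weights in~\cite{CGG}, these weights do not
isolate a monomial. We show, however, that the remaining polynomial is
an entry of a product $A_1(x_1) A_2(x_2) \cdots A_n(x_n)$ of matrices whose
order depends \emph{only on~$L$} (Theorem~\ref{thm:width}). The zeros of all
such polynomials can then be avoided at once, by a variant of a recursive
substitution due to Gurjar, Korwar, and Saxena~\cite{GKS}.

\subsection{An improved lower bound on the field size}
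\label{sec:intro-bound}

The bound of Theorem~\ref{thm:BDG} does not grow with the list size, while
the exponent of~$n$ in the earlier bound of~\cite{BGM1} is at most~$L$.
In Section~\ref{sec:bound} we prove a bound which grows with both~$L$
and~$\rho$.

\begin{theorem}
\label{thm:lower}
Let~$\code$ be a linear $[n,k]$ code over~$F$ which is $[L]$-MDS, and let
$h \in [2:k]$ be such that $h^2 \le \min\{L, n-k\}$. Then
\[
q > \frac{1}{h} \binom{n-h^2-1}{k-1}^{h-1} .
\]
\end{theorem}

For fixed $L \ge 4$ and a fixed rate $R \in (0,1)$, the theorem gives
\[
\log_2 q \ge \bigl( \lfloor \sqrt{L} \rfloor - 1 \bigr)
\cdot \entropy(R) \cdot n - O(\log n) ,
\]
where $\entropy(\cdot)$ is the binary entropy function. A code of rate~$R$
which is $L$-MDS for \emph{all}~$L$ needs $q = 2^{\Omega(n^{3/2})}$.
For a fixed redundancy~$\rho$ and $4 \le L \le \rho/2$ we get
$q = n^{\Omega(\rho\sqrt{L})}$.

\begin{remark}
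\label{rem:open}
Our results leave three gaps. First, for fixed $L \ge 2$ and constant rate,
the optimal value of $\log q$ is $\Theta(n)$, and~(\ref{eq:main}) is only
polynomial in that value. Second, the exponent of the running time grows
very fast with~$L$, so the construction is neither practical nor polynomial
in~$L$. Third, it is asked in~\cite{BDG} whether $q = n^{\Omega(L\rho)}$ is
necessary; Theorem~\ref{thm:lower} proves this only with $\sqrt{L}$ in
place of~$L$.\qed
\end{remark}

\subsection{Notation}
\label{sec:intro-notation}

The support of a vector~$\blde$ is written $\Support(\blde)$, and
$\agree(\bldc,\bldy)$ is the number of coordinates on which~$\bldc$
and~$\bldy$ agree. For a field~$K$, let $K_\rho[z]$ be the space of
polynomials over~$K$ of degree less than~$\rho$. The algebraic closure of
$\GF(p)$ is denoted by~$\Omega$. For $\bldy \in \Omega^s$, let
$\Ball(\bldy)$ be the (infinite) set of vectors in $\Omega^s$ that differ
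from~$\bldy$ in at most one coordinate.

Given $P \in K[x_1,\ldots,x_n]$ and $s \in [n-1]$, arrange the coefficients
of~$P$ in a matrix whose rows are indexed by the monomials in
$x_1,\ldots,x_s$ and whose columns are indexed by the monomials in
$x_{s+1},\ldots,x_n$. The rank of this matrix, denoted $\rank_s(P)$, is the
smallest number of products of the form
$A(x_1,\ldots,x_s) \cdot A'(x_{s+1},\ldots,x_n)$ that sum to~$P$; it does
not change when~$K$ is extended. The \emph{width} of~$P$ is
$\max_s \rank_s(P)$. By a theorem of Nisan~\cite{Nisan} (see
also~\cite{GKS}), a polynomial of width at most~$\omega$ is the top-left
entry of a product
\begin{equation}
\label{eq:Nisan}
A_1(x_1) A_2(x_2) \cdots A_n(x_n) ,
\end{equation}
where $A_j(x_j)$ is an $\omega \times \omega$ matrix over $K[x_j]$.
Such a product is known as a read-once oblivious algebraic branching
program. Finally, we let $\sigma(P) = \sum_{j \in [n]} \deg_{x_j} P$.

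\section{Proof of the lower bound}
\label{sec:bound}

Let~$\code$ be an $[L]$-MDS $[n,k]$ code over~$F$, let $\bldy \in F^n$, and
let $\bldc_1,\ldots,\bldc_\ell$ be distinct nonzero codewords, where
$\ell \in [L]$. Applying the $\ell$-MDS property to the vectors
$\bldy, \bldy-\bldc_1, \ldots, \bldy-\bldc_\ell$ yields
\begin{equation}
\label{eq:agreement}
\sum_{m \in [\ell]} \bigl( \agree(\bldc_m,\bldy) - k \bigr)
< \weight(\bldy) .
\end{equation}
We will exhibit a violation of~(\ref{eq:agreement}) when~$q$ is small.
Step~1 below is the argument used in~\cite{BDG} to prove
Theorem~\ref{thm:BDG}, and Step~2 uses a random-hyperplane argument as
in~\cite{GGY} and~\cite{BGM1}. The gain comes from auxiliary coordinates,
which let $h-1$ independent choices from Step~1 enter one linear equation.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $N = \binom{n-h^2-1}{k-1}$ and suppose that $hq \le N^{h-1}$.
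Note that~$\code$ is MDS. Label $h^2-1$ of the coordinates by the pairs
$(a,b) \in [0:h] \times [h-1]$, label two more by~$\ast$ and~$\circ$, and
let~$Z$ be the set of the remaining $n-h^2-1 \ge k-1$ coordinates.

\emph{Step 1: Many distinct ratios.}
For each $S \subseteq Z$ of size $k-1$, fix a codeword $\bldc_S$ which
vanishes on~$S$ and nowhere else. For $(a,b) \in [h] \times [h-1]$, let
$X_{a,b}$ be the set of the ratios $(\bldc_S)_{a,b}/(\bldc_S)_{0,b}$ over
all such~$S$. Suppose that two distinct sets give the same ratio. After
scaling, the two codewords coincide on the coordinates $(0,b)$ and $(a,b)$.
Each of them then agrees on $k+1$ coordinates with the same vector of
weight~$2$, contrary to~(\ref{eq:agreement}). Hence, $X_{a,b}$ consists
of~$N$ nonzero elements.

\emph{Step 2: A common solution to~$h$ equations.}
Fix a set $S_0 \subseteq Z \cup \{\circ\}$ of size $k+1-h$ which
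contains~$\circ$, and for $a \in [h]$ let
\[
J_a = S_0 \cup \{\ast\} \cup \{ (a,b) \,:\, b \in [h-1] \} .
\]
The restriction of~$\code$ to $J_a$ is a $[k{+}1,k]$ MDS code. Therefore,
there are nonzero $v_{a,b} \in F$ such that a vector~$\bldy$ which vanishes
on $S_0$ agrees with some codeword on $J_a$ if and only if
$y_\ast + \sum_b v_{a,b} \, y_{a,b} = 0$.

Choose $\bldu = (u_b)_{b \in [0:h-1]}$ uniformly at random from $F^h$. For
$a \in [h]$, let $Y_a$ be the number of tuples
$(\xi_{a,b})_b \in \prod_{b \in [h-1]} X_{a,b}$ for which
\begin{equation}
\label{eq:row}
u_0 + \sum_{b \in [h-1]} v_{a,b} \, \xi_{a,b} \, u_b = 0 .
\end{equation}
No two of these $N^{h-1}$ linear forms in~$\bldu$ are proportional, so the
events~(\ref{eq:row}) are pairwise independent, each having probability
$1/q$. By Chebyshev's inequality,
\[
\Prob \{ Y_a = 0 \} \le \frac{q-1}{N^{h-1}} \le \frac{q-1}{hq} .
\]
Since $(q-1)/q + q^{-h} < 1$, there exist $\bldu \ne \bldzero$ and elements
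$\xi_{a,b} \in X_{a,b}$ that satisfy~(\ref{eq:row}) for all $a \in [h]$.

\emph{Step 3: The violation.}
Define $\bldy \in F^n$ by
\[
y_\ast = u_0 , \qquad y_{0,b} = u_b , \qquad y_{a,b} = \xi_{a,b} \, u_b ,
\qquad (a,b) \in [h] \times [h-1] ,
\]
with zeros elsewhere. The set $I = \{ b \in [h-1] : u_b \ne 0 \}$ is
nonempty, by~(\ref{eq:row}) and since $\bldu \ne \bldzero$. Moreover,
\begin{equation}
\label{eq:weighty}
\weight(\bldy) \le 1 + (h+1)|I| \le h|I| + h \le h^2 \le L .
\end{equation}
We form a list of $h|I| + h$ nonzero codewords, of two kinds.
\begin{itemize}
\item
For each $(a,b) \in [h] \times I$, take a multiple of some $\bldc_S$ which
agrees with~$\bldy$ on $S \cup \{(0,b),(a,b)\}$. It exists because
$\xi_{a,b} \in X_{a,b}$.
\item
For each $a \in [h]$, take the codeword which agrees with~$\bldy$ on $J_a$.
It exists by~(\ref{eq:row}), and it is nonzero because $I \ne \emptyset$.
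\end{itemize}
Codewords of the first kind are nonzero at~$\circ$ and those of the second
kind vanish there, so no codeword is of both kinds. Consider a codeword
that occurs $r \ge 1$ times in the list. If it is of the first kind, it
agrees with~$\bldy$ on at least $(k-1) + 1 + r$ coordinates. If it is of
the second kind, it agrees with~$\bldy$ on at least
$k + 1 + (r-1)(h-1) \ge k + r$ coordinates. For the distinct codewords in
the list, the left-hand side of~(\ref{eq:agreement}) is therefore at least
$h|I| + h$. In view of~(\ref{eq:weighty}), this
contradicts~(\ref{eq:agreement}).
\end{proof}

\section{Generic code locators}
\label{sec:generic}

Our code locators will have a property which is stronger than needed for
Theorem~\ref{thm:main}, and which we define next.

An \emph{$L$-pattern} of length~$n$ is a list $U = (U_j)_{j \in [n]}$ of
matrices over $\GF(p)$, each with~$L$ columns and any number of rows
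(possibly none). Let $\rho \ge 2$ and let~$K$ be a field of
characteristic~$p$. For $\bldalpha \in K^n$, denote by $M_U(\bldalpha)$ the
matrix, in the monomial basis, of the linear mapping
\[
\bldf(z) \mapsto \bigl( U_j \bldf(\alpha_j) \bigr)_{j \in [n]} ,
\qquad \bldf = (f_1 \; f_2 \; \ldots \; f_L)^\top \in (K_\rho[z])^L .
\]
This matrix has $L\rho$ columns, and one row for each row of each $U_j$.
We say that~$\bldalpha$ is \emph{$(L,\rho)$-generic} if
\[
\rank \bigl( M_U(\bldalpha) \bigr) = \rank \bigl( M_U(\bldx) \bigr)
\]
for every $L$-pattern~$U$, where~$\bldx$ is a vector of indeterminates.

Call a pattern \emph{free} if the rows of $M_U(\bldx)$ are linearly
independent; a free pattern has at most $L\rho$ rows in total. Since
specialization cannot increase the rank, $\bldalpha$ is $(L,\rho)$-generic
if and only if the rows of $M_U(\bldalpha)$ are linearly independent for
every free pattern. The property is preserved under permuting and deleting
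entries of~$\bldalpha$. It also forces the entries to be distinct, as is
seen by taking $U_i = U_j = (1 \; 0 \; \ldots \; 0)$.

\begin{lemma}
\label{lem:generic}
Let $\bldalpha \in F^n$ be $(L,\rho)$-generic, where $\rho \in [2:n-1]$,
and let $k \in \{\rho, n-\rho\}$. Then $\code_k(\bldalpha)$ is $[L]$-MDS.
\end{lemma}

\begin{proof}
For $\ell \in [0:L]$ and a list $J = (J_m)_{m \in [0:\ell]}$ of subsets of
$[n]$, let $V_J(\bldalpha)$ be the linear space of all tuples
$(\blde_m)_{m \in [0:\ell]}$ of vectors that lie in one coset of
$\code_k(\bldalpha)$ and satisfy $\Support(\blde_m) \subseteq J_m$.
Define $V_J(\bldx)$ likewise, over $\GF(p)(\bldx)$. We claim that
\begin{equation}
\label{eq:samedim}
\dim V_J(\bldalpha) = \dim V_J(\bldx) .
\end{equation}

\emph{Case 1: $k = n-\rho$.}
Let~$U$ have one row for each pair $(m,j)$ with $j \in J_m$. This row
represents $f_m(\alpha_j)$ if $m \in [\ell]$, and
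$-\sum_{m' \in [\ell]} f_{m'}(\alpha_j)$ if $m = 0$. The combination of the
rows of $M_U(\bldalpha)$ with coefficients $e_{m,j}$ is zero exactly when
all the vectors $\blde_m = (e_{m,j})_j$ have the same syndrome. Thus,
$\dim V_J(\bldalpha) = \sum_m |J_m| - \rank(M_U(\bldalpha))$.

\emph{Case 2: $k = \rho$.}
After scaling the coordinates, which does not affect $\dim V_J$, the
codewords are the vectors $(f(\alpha_j))_j$ with $f \in F_\rho[z]$. Write
$\blde_0 - \blde_m = (f_m(\alpha_j))_j$, where $f_0 = 0$. The support
conditions say that $e_{0,j} = f_m(\alpha_j)$ whenever $j \notin J_m$. Let
$U_j$ express the requirement that $f_m(\alpha_j)$ take the same value for
all~$m$ such that $j \notin J_m$. Then
$\dim V_J(\bldalpha) =
\left| \bigcap_m J_m \right| + \ell\rho - \rank(M_U(\bldalpha))$.

Both formulas hold also with~$\bldx$ in place of~$\bldalpha$, which
proves~(\ref{eq:samedim}).

For $m \ne m'$, the subspace of $V_J$ on which $\blde_m = \blde_{m'}$ is
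isomorphic to $V_{J'}$, where $J'$ is obtained from~$J$ by replacing the two
sets $J_m$ and $J_{m'}$ with the single set $J_m \cap J_{m'}$. Suppose that
$\code_k(\bldalpha)$ is not $\ell$-MDS for some $\ell \in [L]$. Then there
is a list~$J$ with $\sum_m |J_m| \le \ell(n-k)$ for which all these
subspaces of $V_J(\bldalpha)$ are proper. By~(\ref{eq:samedim}), the
respective subspaces of $V_J(\bldx)$ are proper too. As $\GF(p)(\bldx)$ is
infinite, they do not cover $V_J(\bldx)$. Hence $\code_k(\bldx)$ is not
$\ell$-MDS, contrary to Theorem~\ref{thm:BGM}.
\end{proof}

By Lemma~\ref{lem:generic}, Theorem~\ref{thm:main} follows from the next
theorem, which we prove in Section~\ref{sec:GRS}.

\begin{theorem}
\label{thm:generic}
Fix~$p$, $L$, and $\varepsilon > 0$. Given~$n$ and $\rho \in [2:n]$, one
can compute deterministically, in time polynomial in~$n$, an
$(L,\rho)$-generic vector in $F^n$, where $F = \GF(q)$ has
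characteristic~$p$ and meets either one of the following bounds:
\begin{list}{}{\settowidth{\labelwidth}{\textrm{(b)}}}
\item[(a)] $\log q = O(\rho^4 n^{2+\varepsilon})$,
\item[(b)] $\log q = O(\rho^{15} \log n)$.
\end{list}
\end{theorem}

\section{The leading form of $\det(M_U(\bldx))$}
\label{sec:leading}

In this section, $U$ is a free $L$-pattern of length~$n$ with exactly
$L\rho$ rows. Thus,
\[
\Delta(\bldx) = \det \bigl( M_U(\bldx) \bigr)
\]
is a nonzero polynomial over $\GF(p)$. Each row of $M_U(\bldx)$ involves
one variable, with degree less than~$\rho$; therefore,
\begin{equation}
\label{eq:sigma}
\sigma(\Delta) \le L \rho^2 .
\end{equation}
The \emph{leading form} of~$\Delta$ is the nonzero polynomial $T(\bldx)$
defined by
\begin{equation}
\label{eq:leading}
\Delta(t x_1, t^2 x_2, \ldots, t^n x_n)
= t^W \, T(\bldx) + (\textrm{terms of lower degree in $t$}) .
\end{equation}

\begin{example}
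\label{ex:three}
Take $L = 2$, $\rho = 3$, and the pattern that Case~1 in the proof of
Lemma~\ref{lem:generic} associates with the sets $\{1,6\}$, $\{2,5\}$, and
$\{3,4\}$. By a computation in~\cite{Roth},
\[
\Delta(\bldx) = \pm (x_6-x_1)(x_5-x_2)(x_4-x_3) \cdot
\det \left( \begin{array}{ccc}
1 & x_1+x_6 & x_1 x_6 \\
1 & x_2+x_5 & x_2 x_5 \\
1 & x_3+x_4 & x_3 x_4
\end{array} \right) .
\]
Here $T(\bldx) = \pm x_4 x_5 x_6^2 \, (x_3 x_4 - x_2 x_5)$, which has
width~$2$. Note that~$\Delta$ vanishes under the substitution $x_j = t^j$,
so the weights alone do not produce generic code locators.\qed
\end{example}

The next theorem is the main step in our analysis. Its bound depends on
neither~$n$ nor~$\rho$. Let
\[
D = (L+1)^2 \binom{2L}{L} .
\]

\begin{theorem}
\label{thm:width}
The width of $T(\bldx)$ is at most $2^{2^D}$.
\end{theorem}

We prove the theorem through three lemmas. The first describes the effect
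on~$\Delta$ of moving two code locators; it is an elementary counterpart of
formulas of Jimbo and Miwa for tau functions~\cite{JM}. For $i \ne j$, let
$\bldx^{(i,j)}(u,v)$ be the vector obtained from~$\bldx$ by replacing $x_i$
with~$u$ and $x_j$ with~$v$.

\begin{lemma}
\label{lem:twopoint}
Let $K = \GF(p)(\bldx)$. There are row vectors
$\blda_j(z), \bldb_j(z) \in K(z)^D$, $j \in [n]$, such that for all
distinct $i, j \in [n]$ and indeterminates~$u$ and~$v$,
\[
\bigl( (u-x_j)(v-x_i) \bigr)^L \cdot
\Delta \bigl( \bldx^{(i,j)}(u,v) \bigr)
= \blda_i(u) \, \bldb_j(v)^\top .
\]
\end{lemma}

\begin{proof}
Write $M = M_U(\bldx)$ and let $r_j$ be the number of rows of $U_j$.
Since~$M$ is nonsingular, for each~$j$ there is a unique $L \times r_j$
matrix $P_j(z)$ over $K_\rho[z]$ such that
\[
U_j P_j(x_j) = I_{r_j}
\qquad \textrm{and} \qquad
U_i P_j(x_i) = 0 \quad \textrm{for $i \ne j$} .
\]
The columns of these matrices represent the columns of $M^{-1}$. The
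$L \times L$ matrix
\[
Y(z) = z^\rho I_L - \sum_{j \in [n]} x_j^\rho \, P_j(z) \, U_j
\]
satisfies $U_i Y(x_i) = 0$ for every $i \in [n]$. Let $R_j$ be the
coefficient of $z^{\rho-1}$ in $P_j(z)$. The columns of
$(z-x_j) P_j(z) - Y(z) R_j$ have degree less than~$\rho$ and belong to the
kernel of~$M$. They are therefore zero, namely,
\begin{equation}
\label{eq:Lagrange}
P_j(z) = \frac{Y(z) R_j}{z - x_j} .
\end{equation}
The square matrix $E_j(z) = U_j P_j(z)$ is invertible over $K(z)$, because
$E_j(x_j) = I_{r_j}$. Define the $L \times L$ matrix
\[
\Pi_j(z) = R_j \, E_j(z)^{-1} \, U_j \, Y(z)
\]
(when $r_j = 0$, we take $\det E_j = 1$ and $\Pi_j = 0$).

Write $\lambda = (u-x_j)(v-x_i)$. The matrix
$M_U(\bldx^{(i,j)}(u,v)) \, M^{-1}$ differs from the identity matrix only
in the block rows~$i$ and~$j$. Hence,
\begin{eqnarray*}
\frac{\Delta \bigl( \bldx^{(i,j)}(u,v) \bigr)}{\Delta(\bldx)}
& = &
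\det \left( \begin{array}{cc}
E_i(u) & U_i P_j(u) \\
U_j P_i(v) & E_j(v)
\end{array} \right) \\
& \stackrel{\textrm{(\ref{eq:Lagrange})}}{=} &
\det E_i(u) \cdot \det E_j(v) \cdot
\det \bigl( I_{r_i} - \lambda^{-1} E_i(u)^{-1} U_i Y(u) \, \Pi_j(v) R_i
\bigr) \\
& = &
\det E_i(u) \cdot \det E_j(v) \cdot
\det \bigl( I_L - \lambda^{-1} \Pi_i(u) \Pi_j(v) \bigr) ,
\end{eqnarray*}
where the second step takes a Schur complement and the third uses
$\det(I - AB) = \det(I - BA)$. By the Cauchy--Binet formula,
\[
\lambda^L \det \bigl( I_L - \lambda^{-1} \Pi_i(u) \Pi_j(v) \bigr)
= \sum_{S,S'} (-1)^{|S|} \lambda^{L-|S|}
\det \bigl( \Pi_i(u)_{S,S'} \bigr) \det \bigl( \Pi_j(v)_{S',S} \bigr) .
\]
Here $(S,S')$ ranges over the $\binom{2L}{L}$ pairs of subsets of $[L]$ of
equal size, and the subscripts select rows and columns. Finally, for
$e \in [0:L]$,
\[
\lambda^e = \sum_{a,b \in [0:e]} \binom{e}{a} \binom{e}{b}
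\cdot u^a (-x_i)^b \cdot v^{e-b} (-x_j)^{e-a} .
\]
We have thus written $\lambda^L \Delta(\bldx^{(i,j)}(u,v))$ as a sum of at
most~$D$ terms, indexed by $(S,S',a,b)$. Each term is the product of an
element of $K(u)$ which does not depend on the index~$j$ and an element of
$K(v)$ which does not depend on the index~$i$.
\end{proof}

The factor $((u-x_j)(v-x_i))^L$ in Lemma~\ref{lem:twopoint} couples the
indexes~$i$ and~$j$. The coupling disappears when we pass to the leading
form, provided that $i < j$.

\begin{lemma}
\label{lem:local}
For every $s \in [n-1]$, $\bldy \in \Omega^s$, and
$\bldy' \in \Omega^{n-s}$, the matrix
\[
\bigl( T(\bldz,\bldz') \bigr)_{\bldz \in \Ball(\bldy), \,
\bldz' \in \Ball(\bldy')}
\]
has rank at most~$D$.
\end{lemma}

\begin{proof}
For $a, b \in [0:D]$, take any indexes $i_a \in [s]$ and $j_b \in [s+1:n]$
(repetitions allowed) and new indeterminates $u_a$ and $v_b$. By
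Lemma~\ref{lem:twopoint}, the $(D+1) \times (D+1)$ matrix with the
polynomial entries
\[
\bigl( (u_a - x_{j_b})(v_b - x_{i_a}) \bigr)^L \cdot
\Delta \bigl( \bldx^{(i_a,j_b)}(u_a,v_b) \bigr)
\]
has zero determinant. Substitute $x_j \leftarrow t^j x_j$,
$u_a \leftarrow t^{i_a} u_a$, and $v_b \leftarrow t^{j_b} v_b$. Since
$i_a < j_b$, it follows from~(\ref{eq:leading}) that entry $(a,b)$ now has
degree $W + 2L j_b$ in~$t$, with the leading coefficient
\[
(-x_{j_b} v_b)^L \cdot T \bigl( \bldx^{(i_a,j_b)}(u_a,v_b) \bigr) .
\]
Both the degree and the first factor depend only on the column~$b$.
Extracting the coefficient of $t^{\sum_b (W + 2L j_b)}$ from the
determinant, we obtain the polynomial identity
\[
\det \Bigl( T \bigl( \bldx^{(i_a,j_b)}(u_a,v_b) \bigr)
\Bigr)_{a,b \in [0:D]} = 0 .
\]
Every minor of order $D+1$ of the matrix in the lemma is a specialization
of such a determinant, with $\bldx = (\bldy,\bldy')$.
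\end{proof}

The third lemma turns a bound on balls of radius~$1$ into a global bound.
Its proof is deferred to the appendix.

\begin{lemma}
\label{lem:global}
Let~$\PP$ be a finite-dimensional linear subspace of
$\Omega[x_1,\ldots,x_s]$. Suppose that for every $\bldy \in \Omega^s$, the
restrictions of the elements of~$\PP$ to $\Ball(\bldy)$ form a space of
dimension at most~$d$. Then $\dim \PP \le 2^d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Fix $s \in [n-1]$. For $\bldy' \in \Omega^{n-s}$, consider the span of the
polynomials $T(\cdot,\bldz')$ with $\bldz' \in \Ball(\bldy')$. By
Lemma~\ref{lem:local}, it satisfies the hypothesis of
Lemma~\ref{lem:global} with $d = D$. The matrix of values of~$T$ on
$\Omega^s \times \Ball(\bldy')$ therefore has rank at most $2^D$.

This holds for every $\bldy'$, so the span of the polynomials
$T(\bldz,\cdot)$ with $\bldz \in \Omega^s$ satisfies the hypothesis of
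Lemma~\ref{lem:global} with $d = 2^D$. Since~$\Omega$ is infinite, the
dimension of this span is $\rank_s(T)$. Hence $\rank_s(T) \le 2^{2^D}$.
\end{proof}

\section{The GRS construction}
\label{sec:GRS}

Section~\ref{sec:curves} develops a tool for avoiding the zeros of
polynomials of small width. Parts~(a) and~(b) of Theorem~\ref{thm:generic}
are then proved in Sections~\ref{sec:GRSgeneral} and~\ref{sec:GRSsmall},
respectively. We will use the fact that, in fixed characteristic, an
irreducible polynomial of degree~$e$ over a finite field~$K$ can be found
deterministically in time polynomial in~$e$ and $\log |K|$~\cite{Shoup}.

\subsection{Preliminaries on polynomials of small width}
\label{sec:curves}

The scheme of repeatedly replacing adjacent variables with a curve of
bounded degree is taken from~\cite{GKS}, where variables are merged in
pairs and the characteristic is zero or large. We merge~$B$ variables at a
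time, and we find the curve by a counting argument in the spirit of Heintz
and Schnorr~\cite{HS}. This removes the restriction on the characteristic
and keeps the width out of the exponents in~(\ref{eq:main}).

Fix integers $\omega \ge 1$ and $B \ge 2$, and let
\begin{equation}
\label{eq:mu}
\mu = 2 B \omega^4 + 1 .
\end{equation}
Let $K = \GF(Q)$ be a field of characteristic~$p$.

\begin{lemma}
\label{lem:curve}
In time polynomial in~$Q$, one can find a polynomial $\phi \in K[z]$ of
degree~$\mu$ and nonzero $\Gamma_1, \ldots, \Gamma_B \in K_\mu[z]$ such
that the rational functions $\psi_b = \Gamma_b/\phi$ satisfy
\[
P \bigl( \psi_1(z), \ldots, \psi_B(z) \bigr) \ne 0
\]
for every nonzero $P \in K[x_1,\ldots,x_B]$ of width at most~$\omega$ and
total degree less than~$Q$.
\end{lemma}

\begin{proof}
Let~$\Set$ be the set of nonzero polynomials of total degree less than~$Q$
which are top-left entries of products $A_1(x_1) \cdots A_B(x_B)$, where
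each $A_b(x_b)$ is a sum of $\omega^2$ terms $C x_b^e$ with
$C \in K^{\omega \times \omega}$ and $e \in [0:Q-1]$. Then
\[
|\Set| \le Q^{(\omega^2+1) \omega^2 B} \le Q^{\mu-1} .
\]
Take~$\phi$ to be irreducible and let $\Phi = K[z]/(\phi)$. By the
Schwartz--Zippel lemma, each element of~$\Set$ vanishes on less than a
fraction $Q^{1-\mu}$ of $\Phi^B$. Hence, at some point of $\Phi^B$ no
element of~$\Set$ vanishes, and exhaustive search finds such a point in
time polynomial in~$Q$. Let $\Gamma_1, \ldots, \Gamma_B$ represent its
entries. They are nonzero, since $x_b \in \Set$.

Given~$P$ as in the lemma, let $\hat{P}$ be its homogeneous part of highest
degree. We have
\[
\phi^{\deg P} \cdot P(\psi_1,\ldots,\psi_B)
\equiv \hat{P}(\Gamma_1,\ldots,\Gamma_B) \pmod{\phi} ,
\]
so it suffices to show that $\hat{P} \in \Set$.

Each coefficient matrix of $t^{\deg P} P(\bldx/t)$ is obtained from that
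of~$P$ by scaling rows and columns, and at $t = 0$ it becomes that of
$\hat{P}$. Thus, $\hat{P}$ has width at most~$\omega$ and is the top-left
entry of a product as in~(\ref{eq:Nisan}). Fix $b \in [B]$ and write
$\hat{P} = \sum_e x_b^e \hat{P}_e$, where the $\hat{P}_e$ do not involve
$x_b$. The nonzero polynomials $\hat{P}_e$ are homogeneous of distinct
degrees and, so, are linearly independent. On the other hand, they lie in
the span of the $\omega^2$ products of an entry in the first row of
$A_1 \cdots A_{b-1}$ and an entry in the first column of
$A_{b+1} \cdots A_B$. It follows that $\hat{P}_e \ne 0$ for at most
$\omega^2$ exponents~$e$. Deleting the other powers of $x_b$ from
$A_b(x_b)$ does not change $\hat{P}$. Doing so for each~$b$ in turn shows
that $\hat{P} \in \Set$.
\end{proof}

Given $h \in \Integers^+$, write each $j \in [B^h]$ as
$j = 1 + \sum_{i \in [h]} (b_i - 1) B^{i-1}$ with $b_i \in [B]$, and let
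\begin{equation}
\label{eq:g}
g_j = \psi_{b_1} \circ \psi_{b_2} \circ \cdots \circ \psi_{b_h} .
\end{equation}
The functions $\psi_b$ are nonconstant, so $g_j$ is well defined. It is a
quotient of two polynomials over~$K$ of degree at most $\mu^h$.

\begin{lemma}
\label{lem:hitting}
Let $N \in \Integers^+$ be such that $N \mu^h < Q$, and let~$\theta$ have
degree greater than $N \mu^h$ over~$K$. Then
\[
P \bigl( g_1(\theta), \ldots, g_{B^h}(\theta) \bigr) \ne 0
\]
for every nonzero polynomial~$P$ over~$K$ in $B^h$ variables which has
width at most~$\omega$ and satisfies $\sigma(P) \le N$.
\end{lemma}

\begin{proof}
Consider a nonzero polynomial of width at most~$\omega$ and a block of~$B$
consecutive variables whose individual degrees sum to $e < Q$.
\emph{Merging} the block means substituting
$\psi_1(z), \ldots, \psi_B(z)$ for its variables and multiplying by
$\phi(z)^e$, where~$z$ is a new variable that takes the place of the block.

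The result is a polynomial over~$K$ of degree at most $\mu e$ in~$z$, and
the degrees in the other variables do not increase. Its width is at
most~$\omega$, because the whole block lies on one side of each remaining
cut. To see that it is nonzero, expand the original polynomial in the
variables outside the block and pick a nonzero coefficient. This
coefficient is a polynomial in the block variables of total degree less
than~$Q$. Its coefficient matrices are submatrices of the original ones, so
its width is at most~$\omega$. By Lemma~\ref{lem:curve}, it remains nonzero
under the substitution.

Split the variables of~$P$ into $B^{h-1}$ consecutive blocks and merge them
one after the other, each with its own new variable. Repeat this for~$h$
rounds in all. After~$i$ rounds the individual degrees sum to at most
$N \mu^i < Q$, so every merge is allowed. We end with a nonzero polynomial
in one variable~$z$, which is a multiple in $K(z)$ of
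$P(g_1(z),\ldots,g_{B^h}(z))$. The latter rational function is therefore
nonzero. Clearing the denominators of the $g_j$, none of which vanishes
at~$\theta$, turns it into a nonzero polynomial over~$K$ of degree at most
$N \mu^h$. Such a polynomial does not vanish at~$\theta$.
\end{proof}

\subsection{Construction for arbitrary rates}
\label{sec:GRSgeneral}

Let $\omega = 2^{2^D}$ be the bound in Theorem~\ref{thm:width}, and fix~$B$
so large that the integer~$\mu$ in~(\ref{eq:mu}) satisfies
$\mu \le B^{1+\varepsilon/2}$. These constants depend only on~$L$
and~$\varepsilon$.

Given~$n$ and $\rho \in [2:n]$, let $n^* = B^h$ be the smallest power
of~$B$ which is at least $n + \rho$, and let $N = L\rho^2$. Let
$K = \GF(Q)$ be the smallest field of characteristic~$p$ with
$Q > N \mu^h$, and compute the functions $g_j$ in~(\ref{eq:g}).
Adjoin to~$K$ an element~$\theta$ of degree $N \mu^h + 1$, and then adjoin
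to $K(\theta)$ an element~$\gamma$ of degree $N n^* + 1$. The field of the
code is $F = K(\theta,\gamma)$, and the code locators are the first~$n$ of
the elements
\begin{equation}
\label{eq:locators}
\alpha_j = \gamma^j \, g_j(\theta) , \qquad j \in [n^*] .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(a)]
Let~$U$ be a free $L$-pattern of length~$n$. Placing $I_L$ at each
coordinate in $[n+1:n+\rho]$ produces $L\rho$ linearly independent rows, by
the nonsingularity of Vandermonde matrices. By adding some of these rows,
we can extend~$U$ to a free pattern $U^*$ of length $n^*$ with exactly
$L\rho$ rows. Let $\Delta = \det(M_{U^*}(\bldx))$ and let~$T$ be its
leading form.

By Theorem~\ref{thm:width} and~(\ref{eq:sigma}), the polynomial~$T$ has
width at most~$\omega$ and $\sigma(T) \le N$. Lemma~\ref{lem:hitting} then
gives $T(g_1(\theta),\ldots,g_{n^*}(\theta)) \ne 0$. Hence,
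by~(\ref{eq:leading}),
\[
\Delta \bigl( t \, g_1(\theta), \, t^2 g_2(\theta), \, \ldots, \,
t^{n^*} g_{n^*}(\theta) \bigr)
\]
is a nonzero polynomial in~$t$ over $K(\theta)$, of degree $W \le N n^*$.
It does not vanish at $t = \gamma$. Therefore, $M_{U^*}$ is nonsingular at
the point~(\ref{eq:locators}); in particular, the rows that come from~$U$
are linearly independent there. Thus, $(\alpha_j)_{j \in [n]}$ is
$(L,\rho)$-generic.

We have $n^* \le 2Bn$, $\mu^h \le (n^*)^{1+\varepsilon/2}$, and
$Q \le p N \mu^h$. Consequently,
\[
\log q = (N n^* + 1)(N \mu^h + 1) \log Q
= O \bigl( \rho^4 n^{2+\varepsilon} \bigr) .
\]
As both~$Q$ and $\log q$ are polynomial in~$n$, so is the running time.
\end{proof}

\subsection{Fine tuning for small dimension or redundancy}
\label{sec:GRSsmall}

A free pattern involves at most $L\rho$ coordinates. When~$\rho$ is small,
we can therefore hash the coordinates into a short generic vector. Several
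hash functions are combined by interpolation, a device which is used
similarly in~\cite{Roth} and~\cite{CGG}.

\begin{lemma}
\label{lem:lengthen}
Let $e \in \Integers^+$, let $s = e (L\rho)^2$, and let $\nu \ge s$ be a
power of~$2$ such that $\nu^e \ge n$. Given an $(L,\rho)$-generic
vector~$\bldbeta$ of length~$\nu$ over a finite field~$\Phi$, one can
compute an $(L,\rho)$-generic vector of length~$n$ over the extension
of~$\Phi$ of degree $L\rho^2 s$. Each entry is computed in time polynomial
in~$\nu$ and $\log |\Phi|$.
\end{lemma}

\begin{proof}
Index the entries of~$\bldbeta$, which are distinct, by the elements of
$\GF(\nu)$, and fix a set $X \subseteq \GF(\nu)$ of size~$s$. Associate
with each $j \in [n]$ the polynomial $a_j$ over $\GF(\nu)$, of degree less
than~$e$, whose coefficients are the base-$\nu$ digits of $j-1$. Let
$\lambda_j \in \Phi_s[z]$ be determined by
\[
\lambda_j(\beta_\xi) = \beta_{a_j(\xi)} , \qquad \xi \in X .
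\]
We take $\alpha_j = \lambda_j(\gamma)$, where~$\gamma$ has degree
$L\rho^2 s$ over~$\Phi$.

Let~$U$ be a free pattern and let~$J$ be the set of its (at most $L\rho$)
coordinates that contribute rows. Since $(e-1) \binom{L\rho}{2} < s$, there
is $\xi \in X$ at which the polynomials $a_j$, $j \in J$, take distinct
values. As~$\bldbeta$ is generic, the rows of
$M_U(\lambda_1(z),\ldots,\lambda_n(z))$ are linearly independent at
$z = \beta_\xi$. Hence, some maximal minor of this matrix is a nonzero
element of $\Phi[z]$. Its degree is less than $L\rho^2 s$, so it does not
vanish at~$\gamma$.
\end{proof}

Very short generic vectors can be found greedily, as stated in the next
lemma, which is proved in the appendix.

\begin{lemma}
\label{lem:greedy}
For fixed~$p$ and~$L$, and for $\nu \ge \rho \ge 2$, an $(L,\rho)$-generic
vector of length~$\nu$ over a field of characteristic~$p$ and size
$\nu^{O(\rho)}$ can be computed in time $\nu^{O(\rho)}$.
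\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(b)]
Logarithms are taken to base~$2$. Let~$\nu$ be the smallest power of~$2$
which is at least $(L\rho)^2 \log n$, and let
$e = \lceil (\log n)/(\log \nu) \rceil$. Then $e \le \log n$ and
$e \log \nu = O(\log n)$. Lemma~\ref{lem:lengthen} applies and yields
\[
\log q = O \bigl( \rho^4 e \log |\Phi| \bigr) ,
\]
so it remains to supply~$\bldbeta$.

\emph{Case 1: $\rho \log \nu \le \log n$.}
We use Lemma~\ref{lem:greedy}, whose running time is here polynomial
in~$n$. We get $\log q = O(\rho^5 e \log \nu) = O(\rho^5 \log n)$.

\emph{Case 2: $\rho \log \nu > \log n$.}
Now $\nu < 2 L^2 \rho^3 \log \nu$ and, so, $\nu = O(\rho^3 \log \rho)$.
Part~(a), with length~$\nu$ and $\varepsilon = 1/4$, provides~$\bldbeta$
with $\log |\Phi| = O(\rho^4 \nu^{9/4}) = O(\rho^{11})$. Hence
$\log q = O(\rho^{15} \log n)$.
\end{proof}

\begin{remark}
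\label{rem:fixedrho}
When~$\rho$ is fixed and~$n$ is large, we are in Case~1, with
$\nu = O(\log n)$. The field size is then $n^{O(\rho^5)}$, and each code
locator is computed in time polylogarithmic in~$n$, which is the sense in
which the word ``explicit'' is used in~\cite{Roth}.\qed
\end{remark}

\appendix[Skipped proofs]

The first proof adapts a standard argument on Wronskians of Hasse
derivatives (see~\cite{SV}); it is also related to the cone-closed bases
of~\cite{FGS}.

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Let $G = (P_1,\ldots,P_r)$ be a basis of~$\PP$. For
$\blda \in \Integers_{\ge 0}^s$, the Hasse derivative $G^{[\blda]}(\bldx)$
is the coefficient of $\bldz^\blda$ in $G(\bldx+\bldz)$. The vectors
$G^{[\blda]}(\bldzero)$ span $\Omega^r$ and, so, the vectors
$G^{[\blda]}(\bldx)$ span $\Omega(\bldx)^r$. Let~$\prec$ be the graded
lexicographic order on $\Integers_{\ge 0}^s$. Call~$\blda$ \emph{essential}
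if $G^{[\blda]}$ is not in the span, over $\Omega(\bldx)$, of the vectors
$G^{[\blda']}$ with $\blda' \prec \blda$. Exactly~$r$ indexes are
essential.

We claim that if~$\blda$ is not essential and the support of~$\bldb$ is
disjoint from that of~$\blda$, then $\blda + \bldb$ is not essential.
Write
\[
f \cdot G^{[\blda]} = \sum_{\blda' \prec \blda} f_{\blda'} \, G^{[\blda']}
\]
with polynomials $f \ne 0$ and $f_{\blda'}$, and take the Hasse derivative
of order~$\bldb$ of both sides by the Leibniz rule. Recall that
\[
\bigl( G^{[\blda']} \bigr)^{[\bldb']}
= G^{[\blda'+\bldb']} \cdot \prod_{i \in [s]} \binom{a'_i + b'_i}{a'_i} .
\]
Since the supports are disjoint, the term with
$(\blda',\bldb') = (\blda,\bldb)$ equals $f \cdot G^{[\blda+\bldb]}$. Every
other term is a multiple of some $G^{[\blda'+\bldb']}$ with
$\blda' + \bldb' \prec \blda + \bldb$. This proves the claim.

Let $\bldu_i$ be the $i$th standard unit vector, and let $r_i$ be the
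number of essential indexes of the form $a \bldu_i$ with $a > 0$. By the
claim, if~$\blda$ is essential and $a_i > 0$, then $a_i \bldu_i$ is
essential. Therefore,
\[
r \le \prod_{i \in [s]} (1 + r_i) \le 2^{\sum_i r_i} .
\]
The $\sum_i r_i$ vectors $G^{[a \bldu_i]}$ that are counted here are
linearly independent over $\Omega(\bldx)$, so they remain independent at
some point $\bldy \in \Omega^s$. In other words, the respective functionals
$P \mapsto P^{[a \bldu_i]}(\bldy)$ on~$\PP$ are linearly independent. Now,
$P^{[a \bldu_i]}(\bldy)$ is the coefficient of $z^a$ in
$P(\bldy + z \bldu_i)$. Since~$\Omega$ is infinite, it is determined by the
restriction of~$P$ to $\Ball(\bldy)$. Hence $\sum_i r_i \le d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
A row of a pattern is specified by a coordinate and a vector in
$\GF(p)^L$. Thus, there are at most $N = (\nu p^L + 1)^{L\rho}$ patterns
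with at most $L\rho$ rows. For each of them, expand all the maximal minors
of $M_U(\bldx)$ and, if the pattern is free, keep one nonzero minor. This
takes time $N \cdot (L\rho)^{O(L\rho)} = \nu^{O(\rho)}$.

Let~$\Phi$ be the smallest field of characteristic~$p$ with more than
$L\rho^2 N$ elements. Assign values in~$\Phi$ to $x_1, x_2, \ldots, x_\nu$
in turn, so that all the kept minors remain nonzero polynomials in the
unassigned variables. A minor has degree at most $L\rho^2$, so at each step
it rules out at most $L\rho^2$ values. A suitable value therefore exists,
and it is found by trying all the elements of~$\Phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG}
O. Alrabiah, R. Goyal, V. Guruswami,
ECCC preprint, 2026 (cited here as described in~\cite{CGG}).

\bibitem{AGL}
O. Alrabiah, V. Guruswami, R. Li,
``Randomly punctured Reed--Solomon codes achieve list-decoding capacity
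over linear-sized fields,'' in \textit{Proc.\ STOC}, 2024.

\bibitem{BDG}
J. Brakensiek, M. Dhar, S. Gopi,
``Improved field size bounds for higher order MDS codes,''
\textit{IEEE Trans.\ Inf.\ Theory}, 70 (2024); arXiv:2212.11262.

\bibitem{BGM1}
J. Brakensiek, S. Gopi, V. Makam,
``Lower bounds for maximally recoverable tensor codes and higher order MDS
codes,'' \textit{IEEE Trans.\ Inf.\ Theory}, 68 (2022); arXiv:2107.10822.

\bibitem{BGM2}
J. Brakensiek, S. Gopi, V. Makam,
``Generic Reed--Solomon codes achieve list-decoding capacity,''
in \textit{Proc.\ STOC}, 2023; arXiv:2206.05256.

\bibitem{CGG}
A. Chatterjee, S. Ghosh, Z. Guo, R. Gurjar, R. Raj, Z. Zhang,
``Deterministic constructions of Reed--Solomon codes beyond the Johnson
bound,'' arXiv:2610.31922, 2026.

\bibitem{FGS}
M.A. Forbes, S. Ghosh, N. Saxena,
``Towards blackbox identity testing of log-variate circuits,''
in \textit{Proc.\ ICALP}, 2018.

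\bibitem{GST}
E. Goldberg, C. Shangguan, I. Tamo,
``Singleton-type bounds for list-decoding and list-recovery, and related
results,'' arXiv:2112.05592, 2021.

\bibitem{GGY}
S. Gopi, V. Guruswami, S. Yekhanin,
``Maximally recoverable LRCs: A field size lower bound and constructions
for few heavy parities,'' \textit{IEEE Trans.\ Inf.\ Theory}, 66 (2020).

\bibitem{GKS}
R. Gurjar, A. Korwar, N. Saxena,
``Identity testing for constant-width, and any-order, read-once oblivious
arithmetic branching programs,'' \textit{Theory Comput.}, 13 (2017).

\bibitem{GT}
R. Gurjar, T. Thierauf,
``Linear matroid intersection is in quasi-NC,''
\textit{Comput.\ Complexity}, 29 (2020).

\bibitem{HS}
J. Heintz, C.P. Schnorr,
``Testing polynomials which are easy to compute,''
in \textit{Proc.\ STOC}, 1980.

\bibitem{JM}
M. Jimbo, T. Miwa,
``Monodromy preserving deformation of linear ordinary differential
equations with rational coefficients.~II,'' \textit{Physica D}, 2 (1981).

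\bibitem{Lovett}
S. Lovett,
``MDS matrices over small fields: A proof of the GM-MDS conjecture,''
in \textit{Proc.\ FOCS}, 2018.

\bibitem{Nisan}
N. Nisan,
``Lower bounds for non-commutative computation,''
in \textit{Proc.\ STOC}, 1991.

\bibitem{PR}
F. Pavese, A.-E. Riet,
``Higher order MDS codes from normal rational curves,''
arXiv:2611.41680, 2026.

\bibitem{Roth}
R.M. Roth,
``Higher-order MDS codes,''
\textit{IEEE Trans.\ Inf.\ Theory}, 68 (2022); arXiv:2111.03210.

\bibitem{ST}
C. Shangguan, I. Tamo,
``Generalized Singleton bound and list-decoding Reed--Solomon codes beyond
the Johnson radius,'' \textit{SIAM J. Comput.}, 52 (2023);
arXiv:1911.01502.

\bibitem{Shoup}
V. Shoup,
``New algorithms for finding irreducible polynomials over finite fields,''
\textit{Math.\ Comp.}, 54 (1990).

\bibitem{SV}
K.-O. St\"{o}hr, J.F. Voloch,
``Weierstrass points and curves over finite fields,''
\textit{Proc.\ London Math.\ Soc.}, 52 (1986).

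\bibitem{YH}
H. Yildiz, B. Hassibi,
``Optimum linear codes with support-constrained generator matrices over
small fields,'' \textit{IEEE Trans.\ Inf.\ Theory}, 65 (2019).

\end{thebibliography}

\end{document}
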